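# Cuspidal integrals on semisimple symmetric spaces of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andersen, Flensted-Jensen and Schlichtkrull proposed a notion of cuspidality for semisimple symmetric spaces and worked it out for real hyperbolic spaces. We treat arbitrary split rank. If the root signatures satisfy $m_\alpha^-\le m_\alpha^++2$, the cuspidal integrals converge on the Schwartz space and every discrete series is cuspidal. For irreducible root systems of rank at least two, this inequality is also necessary for convergence. For a large class of spaces, including all $G_{\mathbb C}/G_{\mathbb R}$, we also characterize the discrete series as the space of cusp forms.

## 1. Introduction

Let $G$ be a connected semisimple Lie group with finite centre, $\sigma$ an involution of $G$, and $H$ an open subgroup of $G^\sigma$. Assume that $X=G/H$ is noncompact, and put $o=eH$. Let $\theta$ be a Cartan involution commuting with $\sigma$. Put $K=G^\theta$ and $\tau=\sigma\theta$, and write $\mathfrak g=\mathfrak k\oplus\mathfrak p=\mathfrak h\oplus\mathfrak q$.

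Choose a maximal abelian subspace $\mathfrak a=\mathfrak a_h\oplus\mathfrak a_q$ of $\mathfrak p$, with $\mathfrak a_h\subset\mathfrak h$ and $\mathfrak a_q$ maximal abelian in $\mathfrak p\cap\mathfrak q$. The *split rank* of $X$ is $\dim\mathfrak a_q$. We identify $\mathfrak a$ with its dual by the Killing form. There are two root systems:

- $\Phi$ consists of the roots of $\mathfrak a$, with root spaces $\mathfrak g_\gamma$ of dimension $n_\gamma$.
- $\Sigma$ consists of the roots of $\mathfrak a_q$, with root spaces $\mathfrak g^\alpha$. The *signature* $(m_\alpha^+,m_\alpha^-)$ records the dimensions of the $\pm1$-eigenspaces of $\tau$ in $\mathfrak g^\alpha$.

Let $Q\supset\exp\mathfrak a$ be a minimal parabolic subgroup, with unipotent radical $N_Q$ and positive system $\Phi^+$. Put
$$\rho_Q=\tfrac12\sum_{\gamma\in\Phi^+}n_\gamma\gamma,\qquad \rho_h=\tfrac12\sum_{\gamma\in\Phi^+,\ \sigma\gamma=\gamma}n_\gamma\gamma .$$
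Following [BK], call $Q$ *$\mathfrak h$-compatible* if $\langle\gamma,\rho_h\rangle\ge0$ for all $\gamma\in\Phi^+$. The cuspidal integral and the Abel transform are
$$R_Qf(g)=\int_{N_Q/N_Q\cap H}f(gno)\,dn,\qquad \mathcal A_Qf(Z)=e^{\rho_Q(Z)}R_Qf(e^Z)\quad(Z\in\mathfrak a_q).$$
These include the integrals over the groups $N^*$ of [AFS].

Let $\mathcal C(X)$ be the Schwartz space, and $\mathcal C_{\rm ds}(X)$ its intersection with the discrete part of $L^2(X)$. We say that *all discrete series are cuspidal* if $R_Q$ annihilates $\mathcal C_{\rm ds}(X)$ for every $\mathfrak h$-compatible $Q$.

### Previous results

For $X=\mathrm{SO}(p,q+1)_e/\mathrm{SO}(p,q)_e$, Andersen, Flensted-Jensen and Schlichtkrull [AFS] proved convergence on $\mathcal C(X)$ and determined the cuspidal discrete series. All are cuspidal exactly when $q\le p+1$. Projective hyperbolic spaces were treated in [AF].

Van den Ban and Kuit [BK] proved convergence for $\mathfrak h$-compatible $Q$ on every space of split rank one. With Schlichtkrull they showed that compatibility cannot be dropped [BKS1]. They also showed that, in split rank one, all discrete series are cuspidal exactly when none is spherical [BKS2].

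In higher split rank, the integrals are known to annihilate the integrable discrete series [Kr, BK]. Beyond Harish-Chandra's results for groups and Riemannian spaces, the work I know on convergence on $\mathcal C(X)$ concerns three spaces of rank two. Flensted-Jensen and Kuit [FK] proved convergence for $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(1,2)_e$ and $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(1,2)$, and related the kernels to the Plancherel decomposition. They also gave a proof of van den Ban's result that convergence fails for $\mathrm{SL}(3,\mathbb H)/\mathrm{Sp}(1,2)$. They asked whether there is a useful notion of cusp form in higher rank.

### New results

Consider the condition
$$m_\alpha^-\le m_\alpha^++2\quad\text{for all }\alpha\in\Sigma. \tag{M}$$

**Theorem A.** *Assume (M), and let $Q$ be $\mathfrak h$-compatible. Then $R_Qf$ converges absolutely for all $f\in\mathcal C(X)$. There are $d\ge0$ and a continuous seminorm $\nu$ on $\mathcal C(X)$ with*
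$$|\mathcal A_Qf(Z)|\le\nu(f)(1+|Z|)^d .$$
*Moreover, $R_Q$ annihilates $\mathcal C_{\rm ds}(X)$.*

**Theorem B.** *Assume that $\Sigma$ is irreducible and that (M) fails.*

1. *If the split rank is at least two, there are an $\mathfrak h$-compatible $Q$, of the type used in [AFS], and a positive $f\in\mathcal C(X)$ with $R_Qf\equiv+\infty$.*
2. *If the split rank is one, $\mathcal C_{\rm ds}(X)$ contains a positive function, so not all discrete series are cuspidal.*

**Corollary.** *For irreducible $\Sigma$, condition (M) holds if and only if the integrals converge on $\mathcal C(X)$ for all $\mathfrak h$-compatible $Q$ and all discrete series are cuspidal. In split rank at least two, convergence alone is equivalent to (M), and therefore forces all discrete series to be cuspidal.*

So, among spaces with irreducible $\Sigma$ on which the integrals converge, the non-cuspidal discrete series discovered in [AFS] occur only in split rank one.

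It is asked in [AFS] whether the discrete series can be characterized by cusp conditions. Let $\mathcal P$ be the set of proper $\tau$-stable parabolic subgroups containing $\exp\mathfrak a_q$. For $P\in\mathcal P$ put $R_Pf(g)=\int_{N_P}f(gno)\,dn$.

**Theorem C.** *Assume (M), and that no root in $\Phi$ vanishes on $\mathfrak a_q$. Then $R_Pf$ converges absolutely for all $P\in\mathcal P$ and $f\in\mathcal C(X)$, and*
$$\mathcal C_{\rm ds}(X)=\{f\in\mathcal C(X): R_Pf=0\text{ for all }P\in\mathcal P\}.$$

No such characterization is claimed here when some root vanishes on $\mathfrak a_q$.

### Examples

Call $\gamma\in\Phi$ *real* if it vanishes on $\mathfrak a_h$, that is, if $\tau\gamma=\gamma$. Since $\tau$ permutes the spaces $\mathfrak g_\gamma$, for $\alpha\in\Sigma$ we have
$$m_\alpha^+-m_\alpha^-=\begin{cases}\operatorname{tr}(\tau|\mathfrak g_\alpha)&\text{if $\alpha$ is a real root of }\Phi,\\0&\text{otherwise.}\end{cases}\tag{1}$$

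- Theorem A applies to every symmetric space of a quasi-split group, since then $n_\gamma\le2$. This includes all split and all complex groups.
- Theorem C applies to every $G_{\mathbb C}/G_{\mathbb R}$ and to every $\mathrm{SL}(n,\mathbb R)/\mathrm{SO}(p,n-p)_e$.
- Convergence fails for $\mathrm{SL}(n,\mathbb H)/\mathrm{Sp}(p,n-p)$ whenever $n\ge3$ and $0<p<n$.
- For $\mathrm{SO}(p,q+k)_e/(\mathrm{SO}(p,q)_e\times\mathrm{SO}(k))$ with $1\le k\le p$ and $q\ge1$, the short roots have signature $(p-k,q)$, and (M) reads $q\le p-k+2$. For $k=1$ this is the threshold of [AFS].

The proof of Theorem A does not use the residue calculus of [BK]. We show that (M) gives a spectral gap on $L^2(X)^K$, and then dominate the cuspidal integrals by the heat semigroup.

## 2. Preliminaries

We write $\lesssim$ and $\asymp$ for inequalities up to positive constants, and $Y_q$ for the $\mathfrak a_q$-component of $Y\in\mathfrak a$. Fix a positive system $\Sigma^+$ and put
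$$\rho_0=\tfrac12\sum_{\alpha\in\Sigma^+}(m^+_\alpha+m^-_\alpha)\alpha,\qquad r(Y)=\tfrac14\sum_{\gamma\in\Phi}n_\gamma|\gamma(Y)|.$$

Every $x\in X$ has the form $ke^Zo$ with $k\in K$ and $Z\in\mathfrak a_q$. The invariant measure is $J(Z)\,dk\,dZ$, where
$$J=\prod_{\alpha\in\Sigma^+}|\sinh\alpha|^{m_\alpha^+}(\cosh\alpha)^{m_\alpha^-}.$$
On $K$-invariant functions the Casimir operator $\Delta$ acts as $J^{-1}\operatorname{div}(J\nabla)$; see [F]. Clearly
$$J(Z)\le e^{2r(Z)},\qquad\int_{|V|\le1}J(Z+V)\,dV\gtrsim e^{2r(Z)}.\tag{2}$$

Put $|x|=|Z|$ and $\omega(x)=e^{-r(Z)}$. If $x=go$, then $|x|$ is the distance in $G/K$ from $g^{-1}K$ to the totally geodesic submanifold $HK/K$. Also $g\sigma(g)^{-1}\in Ke^{2Z}K$. Multiplication by bounded elements changes the Cartan projection by a bounded amount, so for $b$ in a compact subset of $G$,
$$|bx|=|x|+O(1),\qquad\omega(bx)\asymp\omega(x).\tag{3}$$

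The space $\mathcal C(X)$ is defined by the seminorms $\sup\omega^{-1}(1+|x|)^j|Df|$, for $j\ge0$ and $D\in U(\mathfrak g)$. It contains $C_c^\infty(X)$ densely [B2]. Each $K$-isotypic component of the discrete part of $L^2(X)$ is finite dimensional and consists of Schwartz functions that are finite under the centre $\mathcal Z(\mathfrak g)$ of $U(\mathfrak g)$; see [D2, §2].

In the rest of this section $Q\supset\exp\mathfrak a$ is any minimal parabolic subgroup, $N=N_Q$ and $N_H=N\cap H$. The length of $\rho_Q$ is independent of $Q$. Computing it for a positive system compatible with $\Sigma^+$ gives
$$|\rho_Q|^2=|\rho_0|^2+|\rho_h|^2.\tag{4}$$

**Lemma 1.** *If $Y\in\mathfrak a$ is $Q$-dominant and $Y_q\neq0$, then $|e^Zno|\ge-\langle Z,Y_q\rangle/|Y_q|$ for all $Z\in\mathfrak a_q$ and $n\in N$.*

*Proof.* By continuity we may take $Y$ strictly dominant. The function $D(s)=|e^{-sY}e^Zno|$ is the distance from a point moving along a geodesic of $G/K$ to a convex set, so it is convex. We have $e^{-sY}e^Zno=n_se^{Z-sY_q}o$ with $n_s\to e$ as $s\to+\infty$. Hence
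$$D(s)-s|Y_q|\longrightarrow-\langle Z,Y_q\rangle/|Y_q|.$$
A convex function with a finite limit at $+\infty$ is nonincreasing. Take $s=0$. ∎

**Lemma 2.** *There is $C$ such that, if $S\ge1$, $n\in N$ and $|no|\le S$, then $nN_H$ contains an element $n'$ with $\|\log n'\|\le e^{CS}$.*

*Proof.* The group $N$ acts unipotently on $\operatorname{End}\mathfrak g$ by $n\cdot T=\operatorname{Ad}(n)T\operatorname{Ad}(\sigma n)^{-1}$. The stabilizer of the identity $I$ is $N_H=\exp(\mathfrak n\cap\mathfrak h)$. Orbits of unipotent linear actions are closed, so $nN_H\mapsto n\cdot I$ is proper. Hence
$$R\longmapsto\sup_{\|n\cdot I\|\le R}\ \inf_{n'\in nN_H}\|\log n'\|$$
is finite. It is semialgebraic, so it grows at most polynomially. Finally, $\|n\cdot I\|\le e^{C'|no|}$ in the operator norm. ∎

**Lemma 3.** *Let $\mathcal D$ be the set of two-element subsets $\{\gamma,\sigma\gamma\}$ of $\Phi^+$. For $W\in\mathfrak a$ put*
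$$u(W)=2\rho_h(W)+\sum_{\mathcal D}n_\gamma\min(\gamma(W),\sigma\gamma(W)).$$
*If $B$ is a compact neighbourhood of $e$ in $N$, then $\operatorname{vol}_{N_H}(e^WBe^{-W}\cap N_H)\asymp e^{u(W)}$. If $W$ is dominant, then*
$$u(W)+r(W_q)=\rho_Q(W)+\rho_h(W).\tag{5}$$

*Proof.* By maximality of $\mathfrak a_q$, root spaces of $\sigma$-fixed roots lie in $\mathfrak h$. So $\mathfrak n\cap\mathfrak h$ is the direct sum of the $\mathfrak g_\gamma$ with $\gamma=\sigma\gamma>0$ and of one space $\{E+\sigma E:E\in\mathfrak g_\gamma\}$ for each pair in $\mathcal D$. The volume estimate follows in exponential coordinates.

Next, $r(W_q)=\frac14\sum_{\gamma>0}n_\gamma|\gamma(W)-\sigma\gamma(W)|$. A pair in $\mathcal D$ contributes $\frac12n_\gamma(\max-\min)$ to this sum, and hence $\frac12n_\gamma(\gamma+\sigma\gamma)(W)$ to the left side of (5). The positive roots with $\sigma\gamma<0$ are permuted by $-\sigma$. For dominant $W$ they therefore contribute $\frac12\sum n_\gamma\gamma(W)$. The $\sigma$-fixed roots contribute $2\rho_h(W)$. ∎

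## 3. A spectral gap

Put $b_\alpha=m_\alpha^+\coth\alpha+m_\alpha^-\tanh\alpha$. Parts (a) and (b) of the next lemma are standard [OS], and (c) is a version of a cancellation familiar from Calogero–Moser operators.

**Lemma 4.**

*(a) If $m_\alpha^+>0$, the reflection $s_\alpha$ preserves all signatures.*

*(b) If $m_{2\alpha}^->0$, then $m_\alpha^+=m_\alpha^-$.*

*(c) The function $\Gamma=\sum\langle\alpha,\beta\rangle b_\alpha b_\beta$, summed over nonproportional $\alpha,\beta\in\Sigma^+$, is constant.*

*Proof.* Let $0\ne E\in\mathfrak g^\alpha$ satisfy $\tau E=\epsilon E$, with $\epsilon=\pm1$. Let $Z_0\in\mathbb C\alpha$ satisfy $e^{2\alpha(Z_0)}=\epsilon$. Then $[E,\theta E]\in\mathfrak a_q$, so for suitable $c$ the automorphism $\exp(c\operatorname{ad}(E+\theta E))$ acts on $\mathfrak a_q$ as $s_\alpha$. It commutes with $\tau e^{2\operatorname{ad}Z_0}$, because the latter fixes $E$ and $\theta E$. Taking $\epsilon=1$ and $Z_0=0$ proves (a).

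It follows also that, for any $s_\alpha$-stable set $\Sigma'=-\Sigma'\subset\Sigma$, the function
$$\det\Big(1-\tau e^{2\operatorname{ad}Z}\,\Big|\bigoplus_{\beta\in\Sigma'}\mathfrak g^\beta\Big)=\text{const}\prod_{\beta\in\Sigma'\cap\Sigma^+}(\sinh\beta(Z))^{2m_\beta^+}(\cosh\beta(Z))^{2m_\beta^-}$$
is invariant under $Z_0+V\mapsto Z_0+s_\alpha V$.

Apply this to the root $2\alpha$, with $\epsilon=-1$ and $\Sigma'=\{\pm\alpha\}$. It says that $(\sinh z)^{2m_\alpha^+}(\cosh z)^{2m_\alpha^-}$ is invariant under $z\mapsto\pi i/2-z$. This proves (b).

Now take $\Sigma'=\Sigma\setminus\mathbb R\alpha$ and differentiate logarithmically in the direction $\alpha$. We find that $\sum_{\beta\in\Sigma^+\setminus\mathbb R\alpha}\langle\alpha,\beta\rangle b_\beta$ vanishes at generic points of every polar hyperplane of $b_\alpha$. The poles of $b_\alpha$ are simple, so $\Gamma$ has no poles. It is a rational function on a complex torus, hence a finite sum of exponentials with real exponents. It is bounded along every regular real ray, so it is constant. ∎

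Using (b) and $\sinh2z=2\sinh z\cosh z$, write
$$J=\text{const}\prod_{\beta\in\mathcal R}|\sinh\beta|^{p_\beta}(\cosh\beta)^{q_\beta}.$$
Here $\mathcal R$ contains one root $\beta$ for each indivisible $\alpha\in\Sigma^+$, and
$$(\beta,p_\beta,q_\beta)=\begin{cases}(\alpha,\ m_\alpha^++m_{2\alpha}^+,\ m_\alpha^-+m_{2\alpha}^+)&\text{if }m_{2\alpha}^-=0,\\(2\alpha,\ m_\alpha^++m_{2\alpha}^+,\ m_{2\alpha}^-)&\text{otherwise.}\end{cases}$$
Thus (M) implies
$$q_\beta\le p_\beta+2\quad\text{for all }\beta\in\mathcal R.\tag{M$'$}$$
Only (M′) is used in this section and the next.

**Proposition 5.** *Under (M′), $\langle-\Delta f,f\rangle\ge|\rho_0|^2\|f\|_2^2$ for all $f\in C_c^\infty(X)^K$.*

*Proof.* We use the classical vector-field method for Hardy inequalities. On $\mathfrak a_q$ put
$$\xi=\sum_{\beta\in\mathcal R}\frac{p_\beta+q_\beta}2(\tanh\beta)\,\beta,\qquad\eta=\tfrac12\nabla\log J,\qquad\zeta=\eta-\xi=\sum_{\beta\in\mathcal R}\frac{p_\beta}{\sinh2\beta}\,\beta.$$
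The field $\xi$ is smooth and $J$ is locally Lipschitz. Expanding $\int|\nabla f+f\xi|^2J\ge0$ and integrating by parts gives
$$\int|\nabla f|^2J\ge\int\big(\operatorname{div}\xi+|\eta|^2-|\zeta|^2\big)|f|^2J.$$

The cross terms in $|\eta|^2$ sum to the constant $\Gamma/4$. Compute the diagonal terms directly, and find the total constant by going to infinity in the positive chamber. The result is
$$\operatorname{div}\xi+|\eta|^2-|\zeta|^2=|\rho_0|^2+\sum_\beta\frac{(p_\beta+q_\beta)(p_\beta+2-q_\beta)|\beta|^2}{4\cosh^2\beta}-\sum_{\beta\ne\beta'}\frac{p_\beta p_{\beta'}\langle\beta,\beta'\rangle}{\sinh2\beta\,\sinh2\beta'}.$$
The first sum is nonnegative by (M′). It remains to show that the second is nonpositive at each regular point $Z$.

By Lemma 4(a), $\{\pm\beta:p_\beta>0\}$ is a reduced root system whose Weyl group preserves $p$. Group the pairs according to the plane they span. This reduces us to a system of rank two. The summands do not depend on the signs of $\beta$ and $\beta'$, so we use the roots positive at $Z$.

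Fix Weyl orbits $O,O'$, possibly equal, and sum over positive $\beta\in O$ and $\beta'\in O'$ with $\beta\neq\beta'$. Then
$$\sum\frac{\langle\beta,\beta'\rangle}{\beta(Z)\beta'(Z)}=0.\tag{6}$$
Indeed, multiplying this sum by the product of the positive roots gives an anti-invariant polynomial of smaller degree than that product.

Unless all the inner products vanish, we are in one of two cases.

- $O=O'$ is of type $A_2$. The only obtuse pair consists of its two simple roots, and the third positive root is their sum.
- $O\ne O'$ in type $B_2$ or $G_2$. The only obtuse pair consists of the two simple roots. Each takes the smallest value at $Z$ among the positive roots of its orbit.

The function $k(t)=t/\sinh2t$ is positive and decreasing for $t>0$. So in both cases the weight $k(\beta(Z))k(\beta'(Z))$ is largest at the only obtuse pair. Inserting these weights into (6) therefore gives a nonpositive sum, as required. ∎

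Let $h_t$ be the heat kernel of $G/K$, and put $T_tf(x)=\int_Gh_t(g)f(gx)\,dg$. This is a self-adjoint contraction semigroup on $L^2(X)^K$. Its generator extends $\Delta|C_c^\infty(X)^K$, which is essentially self-adjoint [B1]. Proposition 5 therefore gives
$$\|T_tf\|_2\le e^{-t|\rho_0|^2}\|f\|_2\qquad(f\in L^2(X)^K).\tag{7}$$

We use the following consequence of the heat kernel estimates of Anker–Ji and Anker–Ostellari [AO]. There is $d_0$ such that, for $t\ge1$ and $Y\in\mathfrak a$,
$$h_t(e^Y)\gtrsim t^{-d_0}\exp\big(-t|\rho_Q|^2-r(Y)-|Y|^2/4t\big).\tag{8}$$

## 4. Proof of Theorem A

Assume (M′), and let $Q$ be $\mathfrak h$-compatible. Put $\phi_S=\omega\cdot1_{\{|x|\le S\}}$. By (2), $\|\phi_S\|_2$ grows at most polynomially in $S$.

**Proposition 6.** *There is $d$ such that $\mathcal A_Q\phi_S(Z)\lesssim S^d$ whenever $S\ge1$ and $|Z|\le S$.*

*Proof.* Fix $Y_0\in\mathfrak a$ with $\gamma(Y_0)\ge1$ for all $\gamma\in\Phi^+$. For a large constant $C_1$, set
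$$t=S^2,\qquad W=2t\rho_h+C_1SY_0,\qquad Y=W+Z.$$
By compatibility, $\gamma(W)\ge C_1S$ for all $\gamma\in\Phi^+$.

Let $B_0$ be the exponential of the closed unit ball of $\mathfrak n$, and put $B=B_0B_0$. Choose $C_1$ so large that $Y$ is dominant and every coset $nN_H$ with $|no|\le2S$ meets $e^WB_0e^{-W}$. This is possible by Lemma 2. These cosets include all those on which $\phi_S(e^Zno)\ne0$. Integrating first over $N_H$ and using Lemma 3, we get
$$\begin{aligned}\int_{e^YBe^{-Y}}\phi_S(ne^Zo)\,dn&=e^{2\rho_Q(Z)}\int_{e^WBe^{-W}}\phi_S(e^Zno)\,dn\\&\gtrsim e^{\rho_Q(Z)+u(W)}\mathcal A_Q\phi_S(Z).\end{aligned}\tag{9}$$

Fix a compact neighbourhood $\Omega$ of $e$ in $\theta Q$. By (3) there is $c$ such that $\phi_{S+c}(\bar px)\gtrsim\phi_S(x)$ for $\bar p\in\Omega$. Put $F=T_t\phi_{S+c}$. For $V\in\mathfrak a_q$ with $|V|\le1$,
$$F(e^{V-W}o)=\int_Gh_t(ge^{Y-V})\,\phi_{S+c}(ge^Zo)\,dg.$$
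Restrict this integral to $g=\bar pn$ with $\bar p\in\Omega$ and $n\in e^YBe^{-Y}$. There Haar measure is $d_l\bar p\,dn$, and $ge^{Y-V}\in\Omega e^YBe^{-V}$ has Cartan projection $Y+O(1)$. Since $|Y|=O(t)$, (8) and (9) give
$$F(e^{V-W}o)\gtrsim t^{-d_0}\exp\Big(-t|\rho_Q|^2-\rho_Q(W)-\frac{|Y|^2}{4t}+u(W)\Big)\mathcal A_Q\phi_S(Z).$$

The function $F$ is $K$-invariant and $e^{V-W}o=e^{V-W_q}o$. So by (2), $\|F\|_2$ is at least a constant times $e^{r(W_q)}$ times the right side. Now use (4), (5) and $\rho_h(W)=\rho_h(Y)$, and complete the square:
$$\|F\|_2\gtrsim t^{-d_0}\exp\Big(-t|\rho_0|^2-\frac{|Y-2t\rho_h|^2}{4t}\Big)\mathcal A_Q\phi_S(Z).$$
Here $|Y-2t\rho_h|^2=O(S^2)=O(t)$. Comparison with (7) yields
$$\mathcal A_Q\phi_S(Z)\lesssim S^{2d_0}\|\phi_{S+c}\|_2.\qquad∎$$

**Convergence.** Put $\Theta=\omega\,(1+|x|)^{-d-2}$. Then $\Theta\le\sum_{j\ge1}j^{-d-2}\phi_j$, and $\phi_j\le\phi_{j+|Z|}$. Hence
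$$\mathcal A_Q\Theta(Z)\lesssim\sum_{j\ge1}j^{-d-2}(j+|Z|)^d\lesssim(1+|Z|)^d.\tag{10}$$
Together with (3), this proves the convergence and the bound in Theorem A, with $\nu(f)$ a multiple of $\sup|f|/\Theta$.

**Vanishing.** Let $Y$ be any dominant element with $Y_q\ne0$. By Lemma 1, only the terms with $j\ge s|Y_q|$ contribute to (10) at $Z=-sY_q$. Therefore
$$\mathcal A_Q\Theta(-sY_q)\to0\qquad(s\to+\infty).\tag{11}$$

We finish by comparing exponents, as in [AFS]. Let $f\in\mathcal C(X)$ be $\mathcal Z(\mathfrak g)$-finite, and put $\mathcal M=U(\mathfrak g)f$. By the Harish-Chandra homomorphism, $\mathfrak a$ acts locally finitely on $\mathcal M/\mathfrak n\mathcal M$. So $p(Y_q)f\in\mathfrak n\mathcal M$ for some nonzero polynomial $p$.

The functionals $f'\mapsto R_Qf'(e^{sY_q})$ are continuous and $N$-invariant, so they vanish on $\mathfrak n\mathcal M$. Thus
$$p(-d/ds)\,R_Qf(e^{sY_q})=0,$$
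and $s\mapsto\mathcal A_Qf(sY_q)$ is an exponential polynomial. By (10) its exponents are purely imaginary. By (11) it tends to zero at $-\infty$, so it vanishes identically.

Hence $R_Qf(e)=0$. Applying this to the translates of $f$ gives $R_Qf=0$. Every element of $\mathcal C_{\rm ds}(X)$ is the sum in $\mathcal C(X)$ of its $K$-isotypic components, and these are $\mathcal Z(\mathfrak g)$-finite. Theorem A follows. ∎

## 5. Proof of Theorem B

Assume that $\Sigma$ is irreducible and that $m_\alpha^-\ge m_\alpha^++3$. By (1), $\alpha$ belongs to the system $\Phi_1$ of real roots. The $\tau$-eigenspaces $\mathfrak g_\alpha^\pm$ of $\mathfrak g_\alpha$ have dimensions $n^\pm$ with
$$\kappa:=\tfrac12(n^--n^+-2)>0.$$
In particular $n_\alpha\ge3$. By Lemma 4(b), $\tau$ is the identity on $\mathfrak g_{2\alpha}$.

### 5.1. The real roots near $\alpha$

**Lemma 7.** *We have $\alpha/2\notin\Phi$. If the split rank is at least two, some real root is neither proportional nor orthogonal to $\alpha$.*

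*Proof.* Suppose $\alpha/2\in\Phi$. The root spaces of the multiples of $\alpha$ generate a simple algebra of real rank one. Since $n_\alpha\ge3$, it is $\mathfrak{sp}(k,1)$ with $k\ge2$, or $\mathfrak f_{4(-20)}$. All automorphisms of these algebras are inner. So $\tau$ acts by an element of square one in the compact centralizer of the split torus in the adjoint group.

In the first case that group acts on $\mathfrak g_\alpha$ through $\mathrm{SO}(3)$, so $n^-\in\{0,2\}$. In the second case it is $\mathrm{Spin}(7)$ acting on $\mathbb R^7$, so $n^-\in\{0,4\}$. Both contradict $\kappa>0$.

Now let the split rank be at least two, and suppose that every real root is proportional or orthogonal to $\alpha$. Choose $\delta\in\Sigma$ which is neither. Elements of the Weyl group of $\Sigma$ have representatives normalizing both $\mathfrak a_q$ and $\mathfrak a$. Thus $\alpha'=-s_\delta\alpha$ is a real root. It is not proportional to $\alpha$, so $\alpha'\perp\alpha$.

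Changing the sign of $\delta$ if necessary, $\delta=c(\alpha+\alpha')$ with $c>0$. It is the restriction of a root $\gamma=\delta+f_3\in\Phi$, where $0\ne f_3\in\mathfrak a_h$. The squared cosine of the angle between $\gamma$ and $\alpha$ lies strictly between $0$ and $1/2$. It therefore equals $1/4$, so $|\gamma|=|\alpha|$ and $c=1/2$.

Put $f_1=(\alpha+\alpha')/2$ and $f_2=(\alpha-\alpha')/2$. The $f_i$ are orthogonal and of equal length. The system $\Psi=\Phi\cap\operatorname{span}(f_1,f_2,f_3)$ contains the twelve roots $\pm f_i\pm f_j$. If $\Psi$ were of type $B_3$, $C_3$ or $BC_3$, it would contain a multiple of $f_1$, contrary to our supposition. So $\Psi$ is of type $A_3$. Since $n_\alpha\ge3$, its root spaces generate $\mathfrak{sl}(4,\mathbb H)$.

The involution $\tau$ fixes $f_1,f_2$ and negates $f_3$. This map is not in the Weyl group of $\Psi$. Hence $\tau$ acts on $\mathfrak{sl}(4,\mathbb H)$ by $E\mapsto-gE^*g^{-1}$ with $g$ monomial. On $\mathfrak g_\alpha\cong\mathbb H$ it has the form $z\mapsto a\bar zb$, which has negative determinant. But $\kappa>0$ and $n_\alpha=4$ force $\tau=-1$ there, a contradiction. ∎

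Choose a positive system $\Phi_1^+$ in which $\alpha$ is simple. Choose also a positive system of $\sigma$-fixed roots, with half sum $\rho_h$. Take $Y_h\in\mathfrak a_h$ close to $\rho_h$, such that only real roots vanish on it. Then
$$\Phi^+=\Phi_1^+\cup\{\gamma:\gamma(Y_h)>0\}$$
defines an $\mathfrak h$-compatible $Q$ of the type used in [AFS]. Correspondingly $N=N_1\ltimes U$, where $U$ is $\sigma$-stable and contains $N_H$.

For a simple root $\gamma$ of $\Phi_1^+$, let $L_\gamma$ be the associated connected simple subgroup of real rank one, and put $N_\gamma=N\cap L_\gamma$. Define $H_\gamma\in\mathbb R\gamma$ by $\gamma(H_\gamma)=1$. For $Y\in\mathfrak a_q$ we have $\rho_Q(Y)=\frac12\sum_{\Phi_1^+}n_\gamma\gamma(Y)$, since $U$ is $\sigma$-stable. Put
$$r_1(Y)=\tfrac12\sum_{\gamma\in\Phi_1^+}n_\gamma|\gamma(Y)|,\qquad\varrho=\rho_Q(H_\alpha)=\tfrac12n_\alpha+n_{2\alpha}.$$

### 5.2. Three estimates

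For $\varepsilon>0$ put
$$\Theta_\varepsilon=\omega\,e^{-\varepsilon|x|},\qquad F(g)=\int_{U/N_H}\Theta_\varepsilon(guo)\,du\in(0,\infty].$$
By (3), $F(bg)\asymp F(g)$ for bounded $b$. If $h\in H$ normalizes $U$, then $F(gh)=\chi(h)F(g)$ for a positive character $\chi$.

This character is trivial on $(L_\alpha\cap H)_e$. Indeed, $L_\alpha$ has real rank one and $\dim(\mathfrak l_\alpha\cap\mathfrak h\cap\mathfrak p)\ge n^-\ge2$. So the centre of the reductive algebra $\mathfrak l_\alpha\cap\mathfrak h$ lies in $\mathfrak k$.

**Lemma 8.** *For $Y\in\mathfrak a_q$, $F(e^Y)\gtrsim e^{-r_1(Y)-\varepsilon|Y|}$.*

*Proof.* Let $B$ be a compact neighbourhood of $e$ in $U$, and put $\Omega=e^{-Y}Be^Y$. The volume of $\Omega$ is independent of $Y$. Each fibre of $\Omega\to U/N_H$ lies in a translate of $\Omega^{-1}\Omega\cap N_H$. By Lemma 3 this set has volume $\lesssim e^{u(-Y)}=e^{r_1(Y)-r(Y)}$. So the image of $\Omega$ has volume $\gtrsim e^{r(Y)-r_1(Y)}$. On this image the integrand is $\asymp e^{-r(Y)-\varepsilon|Y|}$. ∎

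**Lemma 9.** *Let $L$ be a connected closed $\sigma$-stable subgroup normalized by $\exp\mathfrak a_q$. Suppose $F_0:G\to[0,\infty]$ satisfies $F_0(bgh)\asymp F_0(g)$ for bounded $b\in G$ and $h\in L\cap H$. Given $Y_0\in\mathfrak a_q$, we have $F_0(e^{sY_0}l)\asymp F_0(e^{sY_0})$ for all $s\ge0$ and all $l$ in a fixed neighbourhood of $e$ in $L$.*

*Proof.* Let $\mathfrak l_{\le0}$ be the sum of the eigenspaces of $\operatorname{ad}Y_0$ in $\mathfrak l$ with nonpositive eigenvalue. Since $\sigma Y_0=-Y_0$, we have $\mathfrak l=\mathfrak l_{\le0}+\mathfrak l\cap\mathfrak h$. So each $l$ near $e$ can be written as $e^Eh$, with $E\in\mathfrak l_{\le0}$ and $h\in L\cap H$ bounded. The elements $e^{sY_0}e^Ee^{-sY_0}$ remain bounded for $s\ge0$. ∎

**Lemma 10.** *There are a compact set $B_\alpha\subset L_\alpha$ and sets $\mathcal E_s\subset N_\alpha$, for $s\ge0$, such that*
$$e^{sH_\alpha}\mathcal E_s\subset B_\alpha(L_\alpha\cap H)_e,\qquad\operatorname{vol}\mathcal E_s\gtrsim e^{(\kappa-\varrho)s}.$$

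*Proof.* For $E\in\mathfrak g_\alpha^-$ we have $\sigma E=-\theta E$. So the $E\in\mathfrak g_\alpha^-$ for which $(2H_\alpha,E,\sigma E)$ is a standard $\mathfrak{sl}_2$-triple form a sphere $\mathcal S$ of dimension $n^--1$. In $\mathrm{SL}(2,\mathbb R)$,
$$e^{sH_\alpha}e^Ee^{-\frac s2(E+\sigma E)}=\begin{pmatrix}1&1\\ \frac12(e^{-s}-1)&\frac12(e^{-s}+1)\end{pmatrix}.$$
Since $G$ has finite centre, the corresponding elements of $L_\alpha$ are bounded for $s\ge0$ and $E\in\mathcal S$. The inclusion therefore holds for
$$\mathcal E_s=\{e^Ve^E:\ V\in\mathfrak g_\alpha,\ \|V\|\le e^{-s},\ E\in\mathcal S\}.$$

By $\mathfrak{sl}_2$-theory, $\operatorname{ad}E:\mathfrak g_\alpha\to\mathfrak g_{2\alpha}$ is onto. It kills $E$. It also kills $\mathfrak g_\alpha^+$, because $\tau=1$ on $\mathfrak g_{2\alpha}$. Hence $[E,T_E\mathcal S]=\mathfrak g_{2\alpha}$. It follows that
$$(V,E)\longmapsto\log(e^Ve^E)=E+V+\tfrac12[V,E]$$
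is a submersion into $\mathfrak n_\alpha$ along $\{0\}\times\mathcal S$. So $\log\mathcal E_s$ contains the $ce^{-s}$-neighbourhood of $\mathcal S$, for some $c>0$. The codimension of $\mathcal S$ in $\mathfrak n_\alpha$ is $n^++n_{2\alpha}+1=\varrho-\kappa$. ∎

### 5.3. Split rank at least two

By Lemma 7 there is a simple root $\beta$ of $\Phi_1^+$ with $\langle\alpha,\beta\rangle<0$. For large $s$ put
$$Z=-sH_\beta,\qquad s'=\alpha(Z)>0,\qquad Y=Z-s'H_\alpha.$$
Both $s'$ and $Y$ depend linearly on $s$. We have $\alpha(Y)=0$ and $\beta(Y)=-s(1-\alpha(H_\beta)\beta(H_\alpha))<0$.

Let $N'$ correspond to the roots of $\Phi_1^+$ that are proportional to neither $\alpha$ nor $\beta$. Put
$$F_1(g)=\int_{N_\alpha}\int_{N'}F(gn'n)\,dn'\,dn,\qquad\text{so that}\qquad R_Q\Theta_\varepsilon(e)=\int_{N_\beta}F_1(n)\,dn.$$
The function $F_1$ is an integral over $N'N_\alpha U/N_H$, and $L_\beta$ normalizes $N'N_\alpha U$. So Lemma 9 applies to $F_1$ with $L=L_\beta$.

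**Integration over $N_\beta$.** Fix a compact set $B_\beta\subset N_\beta\setminus\{e\}$ of positive measure. By the Bruhat decomposition of $L_\beta$, each $n\in B_\beta$ can be written as $\bar n_1w\bar n_2$. Here $\bar n_i\in\theta N_\beta$ and $\operatorname{Ad}(w)H_\beta=-H_\beta$, and all three factors are bounded. Thus
$$e^{-Z/2}ne^{Z/2}=\bar n_1(s)\,w\,e^Z\,\bar n_2(s),$$
where $\bar n_i(s)\to e$ uniformly as $s\to\infty$. The set $e^{-Z/2}B_\beta e^{Z/2}$ has volume $\asymp e^{-\rho_Q(Z)}$. Lemma 9 gives
$$R_Q\Theta_\varepsilon(e)\gtrsim e^{-\rho_Q(Z)}F_1(e^Z).\tag{12}$$

**Integration over $N_\alpha$.** The space $\mathfrak n'\oplus\mathfrak n_\alpha$ is an $\mathfrak l_\beta$-module, so $\operatorname{ad}Z$ has trace zero on it. Its trace on $\mathfrak n'$ is therefore $-2\varrho s'$. For $n\in\mathcal E_{s'}$ we can write $e^Zn=be^Yh$ with $b\in B_\alpha$ and $h\in(L_\alpha\cap H)_e$, because $e^Y$ centralizes $L_\alpha$. As $\chi(h)=1$, moving $e^Z$ past $n'$ gives
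$$F_1(e^Z)\gtrsim e^{2\varrho s'}e^{(\kappa-\varrho)s'}\inf_{b\in B_\alpha}\int_{N'}F(n'be^Y)\,dn'.\tag{13}$$

**Integration over $N'$.** Write $N'=N_{\le}N_>$, according to whether $\gamma(Y)\le0$ or $\gamma(Y)>0$. These subgroups do not depend on $s$. The semisimple group $L_\alpha$ normalizes $N_>$ and preserves its Haar measure. Every $\gamma\in\Phi_1^+$ with $\gamma(Y)>0$ occurs in $N_>$, so $\operatorname{ad}Y$ has trace $r_1(Y)+\rho_Q(Y)$ on $\mathfrak n_>$. Hence
$$\int_{N'}F(n'be^Y)\,dn'=e^{r_1(Y)+\rho_Q(Y)}\int_{N_\le}\int_{N_>}F(n_1be^Yn_2)\,dn_2\,dn_1.$$
Restrict $n_1$ and $n_2$ to small fixed neighbourhoods of $e$. Apply Lemma 9 with $L=Z_G(\mathfrak a_h)_e$, and then Lemma 8. Uniformly in $b\in B_\alpha$, we obtain
$$\int_{N'}F(n'be^Y)\,dn'\gtrsim e^{\rho_Q(Y)-\varepsilon|Y|}.\tag{14}$$

Since $\rho_Q(Y)-\rho_Q(Z)=-\varrho s'$, estimates (12)–(14) combine to give
$$R_Q\Theta_\varepsilon(e)\gtrsim e^{\kappa s'-\varepsilon|Y|}.$$
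For small $\varepsilon$, the right side tends to infinity with $s$. So $R_Q\Theta_\varepsilon(e)=\infty$, and by (3) $R_Q\Theta_\varepsilon\equiv\infty$.

Let $f$ be the convolution of $\Theta_\varepsilon$ with a nonzero nonnegative function in $C_c^\infty(G)$. By (3), $f\asymp\Theta_\varepsilon$ and $|Df|\lesssim\Theta_\varepsilon$ for each $D\in U(\mathfrak g)$. Thus $f\in\mathcal C(X)$, which proves part 1.

### 5.4. Split rank one

Here $N_1=N_\alpha$, and Lemma 10 gives $\mathcal A_Q\Theta_\varepsilon(sH_\alpha)\gtrsim e^{\kappa s}$. So (10) fails, and therefore (M′) fails. That is, $q>p+2$, where $\mathcal R=\{\beta\}$ and $(p,q)=(p_\beta,q_\beta)$.

Define $\psi(ke^Zo)=(\cosh\beta(Z))^{1-q}$. This function is smooth and positive. It is square integrable because $2(q-1)>p+q$. Direct computation gives
$$\Delta\psi=-(q-1)(p+1)|\beta|^2\psi.$$
The $K$-invariant solutions of this equation satisfy an ordinary differential equation, so they form a finite-dimensional space. Thus $\psi$ is $K$-finite, $\mathcal Z(\mathfrak g)$-finite and square integrable. It therefore lies in the discrete part of $L^2(X)$, and hence in $\mathcal C_{\rm ds}(X)$. This proves part 2. ∎

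## 6. Proof of Theorem C

Now $\rho_h=0$, so every $Q$ is $\mathfrak h$-compatible. For $P\in\mathcal P$, let $P=M_PA_PN_P$ be its $\sigma$-Langlands decomposition, with $\mathfrak a_P\subset\mathfrak a_q$. Let $\rho_P$ be the half sum of the roots of $N_P$. Put $X_P=M_P/M_P\cap H$, and let $r_P,\omega_P$ be the analogues of $r,\omega$ for $X_P$.

**Convergence.** Given $Z\in\mathfrak a_q$, choose a positive system of $\Sigma$ which contains the roots of $N_P$ and whose other roots are nonpositive at $Z$. It defines a minimal parabolic subgroup $Q\subset P$, with $N_Q=(N_Q\cap M_P)N_P$ and $N_Q\cap H=\{e\}$.

Restrict the integration over $N_Q\cap M_P$ to $e^{-Z}Be^Z$, for a fixed compact neighbourhood $B$ of $e$. This set has volume $\asymp e^{2r_P(Z)}$, and $\rho_Q(Z)=\rho_P(Z)-r_P(Z)$. So (3) and (10) give
$$e^{\rho_P(Z)+r_P(Z)}R_P\Theta(e^Z)\lesssim\mathcal A_Q\Theta(Z)\lesssim(1+|Z|)^d.\tag{15}$$
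This proves convergence. By the polar decomposition of $X_P$, it also gives
$$e^{\rho_P(Z)}|R_Pf(e^Zm)|\lesssim\nu(f)\,\omega_P(m)(1+|Z|+|m|)^d\qquad(Z\in\mathfrak a_P,\ m\in X_P).\tag{16}$$

**Discrete series are cusp forms.** Take a nonzero $P$-dominant $Y\in\mathfrak a_P$. By (15) and (11), $e^{s\rho_P(Y)}R_Pf(e^{sY})$ has polynomial growth and tends to zero as $s\to-\infty$. If $f$ is $\mathcal Z(\mathfrak g)$-finite, then $\mathfrak a_P$ acts locally finitely on $U(\mathfrak g)f/\mathfrak n_PU(\mathfrak g)f$. The argument at the end of Section 4 now shows that $R_P$ annihilates $\mathcal C_{\rm ds}(X)$.

**Cusp forms are discrete.** We use the Plancherel theorem in the following form; see [CD, D1] and the survey [D2, §§3–7].

Let $\vartheta$ be a finite-dimensional unitary representation of $K$, and let $\mathcal C(X,\vartheta)$ be the space of $\vartheta$-spherical Schwartz functions. Let $\psi$ be a $\vartheta|_{K\cap M_P}$-spherical function in the discrete part of $L^2(X_P)$. Such a $\psi$ is Schwartz. Put $\Psi_\lambda(e^Zmno)=e^{(\rho_P-\lambda)(Z)}\psi(m)$ on $Po$, and $\Psi_\lambda=0$ elsewhere. The Eisenstein integral
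$$E(P,\psi,\lambda)(x)=\int_K\vartheta(k)^{-1}\Psi_\lambda(kx)\,dk$$
converges for sufficiently dominant $\operatorname{Re}\lambda$ and continues meromorphically. Moreover:

1. It is regular on an open dense set $\mathcal O\subset i\mathfrak a_P^*$, and $f\mapsto\langle f,E(P,\psi,\cdot)\rangle$ is continuous from $\mathcal C(X,\vartheta)$ to $C(\mathcal O)$.
2. If these functions vanish for all $P\in\mathcal P$ and all $\psi$, then the components of $f$ lie in $\mathcal C_{\rm ds}(X)$.

The other open $P$-orbits $Pwo$, with $w\in N_K(\mathfrak a_q)$, are accounted for by the subgroups $w^{-1}Pw\in\mathcal P$.

Following the approach of [BK] for minimal parabolic subgroups, we compare Eisenstein integrals with a Laplace transform. For $f\in\mathcal C(X,\vartheta)$ put
$$g_f(Z)=e^{\rho_P(Z)}\int_{X_P}\langle R_Pf(e^Zm),\psi(m)\rangle\,dm\qquad(Z\in\mathfrak a_P).$$
By (16), $f\mapsto g_f$ is continuous into the tempered distributions on $\mathfrak a_P$.

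Suppose first that $f$ is supported in $\{|x|\le S\}$. The invariant measure on $Po$ is $dZ\,dm\,dn$, suitably normalized. So for sufficiently dominant $\operatorname{Re}\lambda$,
$$\langle f,E(P,\psi,\bar\lambda)\rangle=\int_{\mathfrak a_P}e^{-\lambda(Z)}g_f(Z)\,dZ.\tag{17}$$
By Lemma 1 and the polar decomposition of $X_P$, we have $\langle Z,Y\rangle\ge-S|Y|$ on the support of $g_f$, for every $P$-dominant $Y\in\mathfrak a_P$. Since $g_f$ has polynomial growth, the right side of (17) is holomorphic wherever $\operatorname{Re}\lambda$ is strictly dominant, and (17) persists there. Its distributional boundary value on $i\mathfrak a_P^*$ is the Fourier transform of $g_f$.

So this Fourier transform equals $\langle f,E(P,\psi,\bar\lambda)\rangle$ on $-\mathcal O$. Both depend continuously on $f$ as distributions on $-\mathcal O$. By density, they agree for every $f\in\mathcal C(X,\vartheta)$. If $R_Pf=0$ for all $P\in\mathcal P$, then all $g_f$ vanish, and property 2 shows that the components of $f$ lie in $\mathcal C_{\rm ds}(X)$.

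Finally, the common kernel of the $R_P$ in $\mathcal C(X)$ is closed and $K$-invariant. Each of its $K$-finite elements is a component of a spherical function all of whose components lie in the kernel. So its $K$-finite elements belong to $\mathcal C_{\rm ds}(X)$, and by density so does the whole kernel. ∎
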